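\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Z}{Z}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\zt}[1]{\zeta^{(#1)}}
\newcommand{\normaleq}{\trianglelefteq}

\begin{document}

\title{Intersections of linear limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} In 2004 Dade and Loukaki \cite{dl} proved that any two linear limits of an irreducible character of a normal subgroup are joined by a chain of conjugations and coverings. Their argument analyzes a minimal counterexample, after developing a theory of the behavior of linear limits under coverings. We replace both parts of it by a short computation with two idempotents in the group algebra. The computation also exhibits the chain: after one conjugation, the intersection of the two limits covers each of them.

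\medskip
\textbf{Introduction.} We begin with the terminology of \cite{dl}. Groups are finite and characters are complex. A \emph{triple} $T=(G,N,\psi)$ is a group $G$, called its \emph{ambient group}, together with a normal subgroup $N$ and an irreducible character $\psi$ of $N$. The elements of $G$ which act as scalars in a representation affording the induced character $\psi^G$ form the \emph{center} $\Z(T)$ of $T$. The scalars themselves form a linear character $\zt{T}$ of $\Z(T)$, the \emph{central character} of $T$.

A triple $T'=(G',N',\psi')$ is a \emph{subtriple} of $T$ if $G'\le G$, if $N'=G'\cap N$, and if $\psi'$ lies under $\psi$. Conjugating its three entries by some $\tau\in N$ gives another subtriple, the \emph{$N$-conjugate} $(T')^\tau$. The subtriple $T'$ \emph{covers} $T$ (modulo $\Z(T)$) if $G'\Z(T)=G$.

Let $L\le N$ be normal in $G$, and let $\lambda$ be a linear character of $L$ lying under $\psi$. Write $G(\lambda)$ and $N(\lambda)$ for its stabilizers, and $\psi_\lambda$ for the irreducible character of $N(\lambda)$ which lies over $\lambda$ and induces $\psi$. The subtriples
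\[ T(\lambda)=(G(\lambda),N(\lambda),\psi_\lambda) \]
so obtained are the \emph{linear reductions} of $T$. If all of them equal $T$, then $T$ is \emph{linearly irreducible}. A triple reached from $T$ by finitely many successive linear reductions is a \emph{multilinear reduction} of $T$, and a linearly irreducible multilinear reduction is a \emph{linear limit} of $T$.

The first assertion below is the Main Theorem of \cite{dl}. The second is the sharper form in which we prove it.

\begin{main}
Any two linear limits $T'=(G',N',\psi')$ and $T''=(G'',N'',\psi'')$ of a triple $T=(G,N,\psi)$ are the ends of a finite chain of subtriples of $T$ such that, of any two consecutive terms, one is $N$-conjugate to the other or covers the other. In fact there is such a chain of the form
\[ T',\quad (T')^\tau,\quad S,\quad T'', \]
where $\tau\in N$, and where $S$ has ambient group $(G')^\tau\cap G''$ and covers both $(T')^\tau$ and $T''$.
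\end{main}

The purpose of the theorem in \cite{dl} was the following consequence, used in Loukaki's work \cite{lo} on normal subgroups of monomial groups. A \emph{symplectic $H$-group} is an abelian group on which $H$ acts by automorphisms, with an $H$-invariant non-singular bilinear form $c$ taking values in $\CC^\times$ and satisfying $c(x,x)=1$ for all $x$.

\begin{thmA}[Dade and Loukaki]
Let $T'$ and $T''$ be as in the Main Theorem, and assume that $N'/\Z(T')$ is nilpotent. Then $N'/\Z(T')$ and $N''/\Z(T'')$ are symplectic $G(\psi)/N$-groups in a natural way, and they are isomorphic as such.
\end{thmA}

The only earlier proof of the Main Theorem known to us is the original one, which descends from the work of Isaacs and Dade on stabilizer limits (see, e.g., \cite{is2}). It first carries subgroups, characters, reductions and limits across a covering \cite[\S5]{dl}. It then reduces a minimal counterexample, in eleven steps, to two linear reductions $T(\lambda)$ and $T(\mu)$ coming from normal subgroups which are dual modulo $\Z(T)$ under commutation \cite[\S6]{dl}. In that special position it finds a common cover with ambient group $G(\lambda)\cap G(\mu)$, using Mackey's formula. Those last two steps are the closest precedent for our argument.

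Here the two limits are compared directly. We keep $T'$ fixed, descend a chain of reductions from $T$ to $T''$, and show that each ambient group on the way meets every coset of $\Z(T')$ in $G'$. No minimal counterexample, commutator form, or property of covers beyond the definition is needed.

The tools are classical. The relation $e\sigma e=0$ which we impose on idempotents is the condition in Shoda's irreducibility criterion \cite{sh}. Such relations are used for rational group algebras by Olivieri, del R\'io and Sim\'on \cite{ors}, and together with repeated Clifford correspondences by Bakshi and Kaur \cite{bk}. Our identity \eqref{EFE} is of the kind that makes the averaging operator between two induced models of a Heisenberg representation invertible (compare \cite[\S1.2]{kt}). What we add is the observation that linear irreducibility forces this identity, and that the identity forces a covering.

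The first section lists the standard facts we use, and the second attaches idempotents to a multilinear reduction. The Main Theorem is proved as Theorem \ref{MainThm} in the third section. The fourth, which is not needed for that proof, obtains Theorem A as Theorem \ref{AThm}. No result of \cite{dl} is assumed.

\section{Groups and characters}

We write $\Irr(H)$ and $\Lin(H)$ for the sets of irreducible and of linear characters of a group $H$. A subgroup used as a subscript denotes restriction, and as a superscript denotes induction. Conjugates are given by $\rho^\sigma=\sigma^{-1}\rho\sigma$ and $\phi^\sigma(\rho^\sigma)=\phi(\rho)$, and $H(\phi)$ is the stabilizer of $\phi$ in $H$.

If $L\normaleq N$ and $\psi\in\Irr(N)$, then Clifford's theorem says that the irreducible constituents of $\psi_L$ form one $N$-orbit. For each such constituent $\lambda$ there is a unique $\psi_\lambda\in\Irr(N(\lambda))$ lying over $\lambda$ and inducing $\psi$ \cite[Theorems 6.2 and 6.11]{is}. If $\phi$ and $\chi$ are characters of subgroups $H$ and $K$ of $N$, then Mackey's formula and Frobenius reciprocity \cite[\S\S7.2--7.3]{se} give
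\begin{equation}\label{Mackey}
\langle\phi^N,\chi^N\rangle=\sum_\tau\bigl\langle(\phi^\tau)_{H^\tau\cap K},\,\chi_{H^\tau\cap K}\bigr\rangle,
\end{equation}
where $\tau$ runs over representatives of the double cosets $H\tau K$ in $N$.

For $L\le G$ and $\lambda\in\Lin(L)$, the \emph{idempotent of $\lambda$} is the non-zero element
\[ e_\lambda=\frac1{|L|}\sum_{\rho\in L}\lambda(\rho)^{-1}\rho \]
of the group algebra $\CC G$. A change of the summation variable shows that
\begin{equation}\label{Idem}
\rho e_\lambda=e_\lambda\rho=\lambda(\rho)e_\lambda
\quad\text{and}\quad
e_\lambda\sigma=\sigma e_{\lambda^\sigma}
\end{equation}
for $\rho\in L$ and $\sigma\in G$. Hence $e_\kappa e_\lambda=e_\lambda e_\kappa=e_\lambda$ when $\kappa$ is a restriction of $\lambda$, while $e_\mu e_\lambda=0$ when $\mu\in\Lin(L)$ differs from $\lambda$.

\section{Multilinear reductions}

From now on $T=(G,N,\psi)$ is an arbitrary triple. Clearly $\Z(T)\normaleq G$, and $\zt{T}$ is $G$-invariant. The character $\psi^G$ is zero outside $N$, and on $N$ it is a sum of $G$-conjugates of $\psi$, including $\psi$ itself. So $\Z(T)\le N$, and $\Z(T)$ acts by the scalars $\zt{T}$ on any module affording $\psi$. We need the following converse, also noted in \cite[\S\S2--3]{dl}.

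\begin{lemma}\label{CenterLemma}
Let $L\le N$ be normal in $G$, and let $\lambda\in\Lin(L)$ lie under $\psi$. If $\lambda$ is $G$-invariant, and in particular if $T$ is linearly irreducible, then $L\le\Z(T)$ and $\lambda=(\zt{T})_L$.
\end{lemma}

\begin{proof}
Linear irreducibility gives $T(\lambda)=T$, and so $G(\lambda)=G$. If $\lambda$ is $G$-invariant, then $\psi$ and all its $G$-conjugates restrict to multiples of $\lambda$, by Clifford's theorem. Hence so does $\psi^G$.
\end{proof}

The next proposition strengthens the fact, observed in \cite[\S4]{dl}, that the ambient group of a multilinear reduction is the stabilizer of its central character.

\begin{proposition}\label{ChainProp}
Let a multilinear reduction of $T$ have ambient group $H$, center $B$ and central character $\beta$. Then there are subgroups
\[ G=G_0\ge G_1\ge\dots\ge G_n=H \quad\text{and}\quad B_1\le\dots\le B_n=B, \]
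with $n\ge1$, such that, for each $i=1,\dots,n$, we have $B_i\normaleq G_{i-1}$, and the idempotent $f_i$ of $\beta_{B_i}$ satisfies
\begin{equation}\label{Vanish}
f_i\sigma f_i=0\quad\text{for all }\sigma\in G-G_i.
\end{equation}
In particular, $e_\beta\sigma e_\beta=0$ for all $\sigma\in G-H$.
\end{proposition}

\begin{proof}
Let the reduction be the last term of a chain $T=T_0,T_1,\dots,T_n$, where $T_i=(G_i,N_i,\psi_i)=T_{i-1}(\lambda_i)$ and $\lambda_i\in\Lin(L_i)$. Since $T_n(\beta)=T_n$, we may repeat the last term, and so assume that $L_n=B$ and $\lambda_n=\beta$.

The group $\Z(T_{i-1})$ acts by scalars on a module affording $\psi_{i-1}$. So it preserves the non-zero $\lambda_i$-eigenspace, and hence fixes $\lambda_i$. Thus $\Z(T_{i-1})$, like $L_i$, is a normal subgroup of $G_i$ contained in $N_i$. The characters $\zt{T_{i-1}}$ and $\lambda_i$ are both $G_i$-invariant. Both lie under $\psi_i$, the former because $\psi_i$ lies under $\psi_{i-1}$. By Lemma \ref{CenterLemma} both are restrictions of $\zt{T_i}$. As this holds for each $i$, every $\lambda_j$ is a restriction of $\beta$.

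Put $B_i=\langle L_1,\dots,L_i\rangle$. Then $B_i\le B_n=B\le G_{i-1}$, and $G_{i-1}$ normalizes each of $L_1,\dots,L_i$. So $B_i\normaleq G_{i-1}$. Any $\sigma\in G-G_i$ lies in $G_{j-1}-G_j$ for some $j\le i$. It then normalizes $L_j$ but does not fix $\lambda=\lambda_j$. Since $\lambda$ is a restriction of $\beta_{B_i}$, we get
\[ f_i\sigma f_i=f_ie_\lambda\sigma e_\lambda f_i=f_i\sigma e_{\lambda^\sigma}e_\lambda f_i=0. \qedhere \]
\end{proof}

\section{Covers}

Call two subtriples $T'=(G',N',\psi')$ and $T''=(G'',N'',\psi'')$ of $T$ \emph{linked} if some $\theta\in\Irr(N'\cap N'')$ lies under both $\psi'$ and $\psi''$.

\begin{proposition}\label{KeyProp}
If $T'$ and $T''$ are linked linear limits of $T$, then
\[ G'=(G'\cap G'')\Z(T'). \]
Furthermore, $G'\cap\Z(T'')$ is contained in $\Z(T')$, and the two central characters agree on it.
\end{proposition}

\begin{proof}
Set $A=\Z(T')$, $\alpha=\zt{T'}$, $\beta=\zt{T''}$ and $e=e_\alpha$. The elements of $G'$ commute with $e$ by \eqref{Idem}, while $e\rho e=0$ for all $\rho\in G-G'$ by Proposition \ref{ChainProp} for $T'$. Let $G_i$, $B_i$ and $f_i$ be given by that proposition for $T''$. We show by induction on $i$ that
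\begin{equation}\label{Ind}
G'=(G'\cap G_i)A.
\end{equation}
This is trivial for $i=0$. Let $i\ge1$, assume it for $i-1$, and put $C=G'\cap B_i$ and $f=f_i$. Notice that $C\le G'\cap N''=N'\cap N''$.

Since $G'\cap G_{i-1}$ normalizes $C$, the subgroup $CA\le N'$ is normal in $(G'\cap G_{i-1})A=G'$. The restriction $\psi''_C$ is a multiple of $\beta_C$, and the two triples are linked. So a module affording $\psi'$ contains a line on which $C$ acts by $\beta_C$. As $A$ acts by scalars, this line affords a linear character of $CA$ lying under $\psi'$. Lemma \ref{CenterLemma} for the linearly irreducible triple $T'$ now gives
\begin{equation}\label{CinA}
C\le A\quad\text{and}\quad\beta_C=\alpha_C.
\end{equation}

For $\rho\in B_i$, the product $e\rho e$ is therefore $\beta(\rho)e$ if $\rho\in C$. Otherwise it is $0$, since then $\rho\notin G'$. Hence
\begin{equation}\label{EFE}
efe=\frac1{|B_i|}\sum_{\rho\in B_i}\beta(\rho)^{-1}e\rho e=\frac{|C|}{|B_i|}\,e.
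\end{equation}
If $\sigma\in G'$, then $e\sigma e=\sigma e$, and so
\[ e(f\sigma ef)e=(efe)\,\sigma\,(efe)=\frac{|C|^2}{|B_i|^2}\,\sigma e\ne0. \]
Thus $f\sigma ef\ne0$. Because $e$ is a linear combination of elements of $A$, there is some $\pi\in A$ with $f\sigma\pi f\ne0$. By \eqref{Vanish} the element $\sigma\pi$ of $G'$ lies in $G_i$. So $\sigma\in(G'\cap G_i)A$, which proves \eqref{Ind}.

The proposition is the case $i=n$ of \eqref{Ind} and \eqref{CinA}.
\end{proof}

The Main Theorem is an immediate consequence of

\begin{theorem}\label{MainThm}
If $T'$ and $T''$ are linear limits of $T$, then some $N$-conjugate of $T'$ is a linear limit linked to $T''$. If $T'$ itself is linked to $T''$, then some subtriple $S$ of $T$ with ambient group $G'\cap G''$ covers both $T'$ and $T''$.
\end{theorem}

\begin{proof}
By transitivity of induction, $(\psi')^N=\psi=(\psi'')^N$. So the sum \eqref{Mackey} for $\psi'$ and $\psi''$ has a non-zero term, which says that $(T')^\tau$ is linked to $T''$ for some $\tau\in N$. Conjugation by $\tau$ fixes $T$, and so permutes its linear limits.

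If $\theta\in\Irr(N'\cap N'')$ lies under both $\psi'$ and $\psi''$, then
\[ S=(G'\cap G'',\,N'\cap N'',\,\theta) \]
is a subtriple of $T'$, of $T''$ and of $T$. It covers $T'$ by Proposition \ref{KeyProp}. It covers $T''$ by the same proposition with the two limits interchanged.
\end{proof}

\section{Symplectic limits}

The symplectic structure in Theorem A comes from the usual Hall--Higman and Frattini arguments, as in \cite[\S\S4 and 7]{dl}. We include them for completeness. Commutators are $[\rho,\sigma]=\rho^{-1}\rho^\sigma$.

\begin{proposition}\label{SympProp}
Let $T'=(G',N',\psi')$ be a linear limit of $T$, with center $A$ and central character $\alpha$. If $N'/A$ is nilpotent, then conjugation and the form $(\rho A,\sigma A)\mapsto\alpha([\rho,\sigma])$ make it a symplectic $G'/N'$-group. No non-trivial invariant subgroup is isotropic for this form. Furthermore, $G'N=G(\psi)$.
\end{proposition}

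\begin{proof}
Suppose that $A\le L\le N'$, that $L\normaleq G'$, and that $[L,L]\le\Ker(\alpha)$. Then the irreducible constituents of $\psi'_L$ are linear, and so $L=A$ by Lemma \ref{CenterLemma}.

Let $M/A$ be the center of $N'/A$. Since $A/\Ker(\alpha)$ is central in $G'/\Ker(\alpha)$, the function $c(\rho,\sigma)=\alpha([\rho,\sigma])$ on $N'\times M$ is bilinear and $G'$-invariant, and is $1$ when either argument lies in $A$. So $P=\{\rho\in N'\mid c(\rho,M)=1\}$ is a normal subgroup of $G'$ containing $A$, and $N'/P$ is abelian. The preceding paragraph gives $P\cap M=A$. A non-trivial normal subgroup of a nilpotent group meets its center non-trivially, so $P=A$. Thus $N'/A$ is abelian, $M=N'$, and the form is non-singular. The assertion about isotropic subgroups also follows from the preceding paragraph.

Given $\rho\in N'-A$, choose $\sigma\in N'$ with $c(\rho,\sigma)\ne1$. Then $\psi'(\rho)=\psi'(\rho^\sigma)=\psi'(\rho)c(\rho,\sigma)$, so that $\psi'(\rho)=0$. As $\psi'_A$ is a multiple of $\alpha$, it follows that $G'$ fixes $\psi'$, and hence fixes $\psi=(\psi')^N$. Thus $G'N\le G(\psi)$.

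Conversely, let $\sigma\in G(\psi)$, and let $T(\lambda)$ be a linear reduction of $T$. Since $\lambda^\sigma$ lies under $\psi$, Clifford's theorem gives an element of $\sigma N$ fixing $\lambda$. This element fixes $\psi$, and therefore fixes $\psi_\lambda$. Repeating this along a chain of linear reductions from $T$ to $T'$, we find that $\sigma N$ meets $G'$. So $G(\psi)\le G'N$.
\end{proof}

In this situation inclusion induces an isomorphism of $G'/N'$ onto $G(\psi)/N$, through which $N'/\Z(T')$ becomes a symplectic $G(\psi)/N$-group. This is the structure meant in Theorem A, which we now prove as

\begin{theorem}\label{AThm}
If $T'$ and $T''$ are linear limits of $T$, and $N'/\Z(T')$ is nilpotent, then so is $N''/\Z(T'')$, and these two symplectic $G(\psi)/N$-groups are isomorphic.
\end{theorem}

\begin{proof}
Conjugation by $\tau\in N$ carries the symplectic group of $T'$ onto that of $(T')^\tau$. It preserves the forms, and it preserves the actions because $\sigma^\tau N=\sigma N$ for all $\sigma\in G'$. By Theorem \ref{MainThm} we may thus assume that $T'$ and $T''$ are linked.

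Let $A$ and $B$ be their centers, and put $D=G'\cap G''$ and $E=D\cap N$. Proposition \ref{KeyProp}, applied in both directions, shows that $G'=DA$ and $G''=DB$, that $E\cap A=A\cap B=E\cap B$, and that the central characters agree on $A\cap B$. Intersecting the first two equations with $N$ gives $N'=EA$ and $N''=EB$. So inclusion induces isomorphisms
\[ N'/A\overset{\sim}{\longleftarrow}E/(A\cap B)\overset{\sim}{\longrightarrow}N''/B. \]
In particular $N''/B$ is nilpotent, and Proposition \ref{SympProp} applies to both limits. The resulting isomorphism of $N'/A$ onto $N''/B$ preserves the forms, since $[E,E]\le A\cap B$. It preserves the actions, since it commutes with conjugation by $D$, and $DN=G'N=G(\psi)$.
\end{proof}

\end{document}
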